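# Linear duals in normal duoidal categories, and the uniqueness of the Dirichlet product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spivak and Srinivasan classified the linear duals in the category Poly of polynomial functors and found that they lie in its left and right cores. We prove a theorem about linear duals in an arbitrary normal duoidal category. When the parallel product is compatibly braided, it says that linear dualities are exactly the ordinary dualities for the sequential product, and that duals always lie in the cores. We use the general case to prove that the Dirichlet product is the only monoidal structure that forms a normal duoidal category with substitution of polynomials. Legendrian tangles show that the braiding hypothesis cannot be omitted.

## 1. Introduction

A normal duoidal category has two monoidal products $\otimes,\triangleleft$ with a common unit $I$, related by an interchange map. The interchange induces natural maps
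$$\sigma_{x,y}:x\otimes y\to x\triangleleft y,\qquad \tau_{x,y}:x\otimes y\to y\triangleleft x.$$
An object $b$ is in the *left core* if every $\sigma_{b,x}$ is invertible. An object $a$ is in the *right core* if every $\sigma_{x,a}$ is invertible.

A *linear duality*, with left dual $b$ and right dual $a$, consists of maps $\eta:I\to a\triangleleft b$ and $\epsilon:b\otimes a\to I$ satisfying two snake equations. A *$\triangleleft$-duality* is an ordinary duality $\eta:I\to a\triangleleft b$, $e:b\triangleleft a\to I$ for the product $\triangleleft$. Full definitions are in §2.

### Previous results

Garner and López Franco [GL] observed that normal duoidal categories are linearly distributive in the sense of Cockett and Seely [CS]. Spivak and Srinivasan [SS] showed that they are isomix. They then studied Poly, with the Dirichlet product $\otimes$ and substitution $\triangleleft$. Their main results are the following [SS, §§4–5].

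* The linearly dual pairs in Poly are exactly the pairs $(A\mathsf y,\mathsf y^A)$, for $A$ a set.
* The left duals form the left core of Poly, and the right duals form its right core.

Their classification uses a closure for $\otimes$, a coclosure for $\triangleleft$, and calculations with sets. For general biclosed isomix categories they obtain criteria for duality in terms of retractions.

Other normal duoidal categories include polynomials in a finitely complete category [ShS2], finitary endofunctors of Set [GL], and $\Gamma$-sets. Horiuchi [Ho] recently considered the last of these as a linearly distributive category. In the special case $\otimes=\triangleleft$, there is the classical result that the existence of duals forces a lax braiding to be invertible [DPS]. I know of no earlier general description of linear duals when the two products differ.

### New results

**Theorem A.** *Let $\mathcal D$ be any normal duoidal category.*

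1. *For every linear duality, with left dual $b$ and right dual $a$, the maps $\tau_{x,b}$ and $\tau_{a,x}$ are invertible for all $x$.*
2. *Every $\triangleleft$-duality $(\eta,e)$ gives a linear duality $(\eta,e\sigma_{b,a})$. Its left dual $b$ is in the left core, and its right dual $a$ is in the right core.*
3. *A linear duality arises as in (2) if and only if $b$ is in the left core, if and only if $a$ is in the right core. The map $e$ is then unique.*
4. *If $\mathcal D$ is $\otimes$-braided, then (2) is a bijection between $\triangleleft$-dualities and linear dualities. In particular, all left duals are in the left core and all right duals are in the right core.*

No closure, coclosure, limits or colimits are assumed. By (4), the linear duals of a $\otimes$-braided normal duoidal category do not depend on $\otimes$. The classification in [SS] becomes the classification of adjoint endofunctors of Set. In §4 we also classify the duals in the other three examples above.

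The reverse inclusion, of the cores in the duals, has no such generalization. In a symmetric monoidal category with $\triangleleft=\otimes$, every object is in both cores.

The second theorem says that the structure studied in [SS] is determined by substitution alone.

**Theorem B.** *Suppose $(\mathrm{Poly},\odot,\triangleleft)$ is a normal duoidal category, where $\triangleleft$ is substitution. Then there is a unique natural isomorphism from $\odot$ to the Dirichlet product. It carries the associator, unitors and interchange to the standard ones.*

*If a set $S$ has at least two elements, the polynomial endofunctors of $\mathrm{Set}^S$ admit no normal duoidal structure in which $\triangleleft$ is composition.*

Here $\odot$ is not assumed to be symmetric, to be closed, or to preserve any colimits.

The third theorem shows that the hypotheses of Theorem A(4) are needed.

**Theorem C.**

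1. *There is a normal duoidal category in which every object is linearly self-dual, but some object lies in neither core and has no $\triangleleft$-dual on either side.*
2. *There is a symmetric isomix linearly distributive category with a dual pair whose members lie in neither core.*

The example in (1) is built from Legendrian tangles. Part (2) uses a well-known three-element example and is included for completeness.

## 2. Conventions

We use the standard definition of a normal duoidal category [AM, GL]. As usual, we identify the two units and suppress associativity and unit constraints. Composition is written from right to left. The interchange is a natural map
$$\zeta_{w,x,y,z}:(w\triangleleft x)\otimes(y\triangleleft z)\to(w\otimes y)\triangleleft(x\otimes z),$$
and the axioms read
$$\zeta_{I,I,x,y}=\zeta_{x,y,I,I}=1_{x\triangleleft y},\qquad \zeta_{x,I,y,I}=\zeta_{I,x,I,y}=1_{x\otimes y},\tag{U}$$
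$$\zeta_{x\otimes y,\,x'\otimes y',\,z,\,z'}\,(\zeta_{x,x',y,y'}\otimes1)=\zeta_{x,\,x',\,y\otimes z,\,y'\otimes z'}\,(1\otimes\zeta_{y,y',z,z'}),\tag{A1}$$
$$(\zeta_{x,y,x',y'}\triangleleft1)\,\zeta_{x\triangleleft y,\,z,\,x'\triangleleft y',\,z'}=(1\triangleleft\zeta_{y,z,y',z'})\,\zeta_{x,\,y\triangleleft z,\,x',\,y'\triangleleft z'}.\tag{A2}$$
We specify an instance of (A1) by its domain $(x\triangleleft x')\otimes(y\triangleleft y')\otimes(z\triangleleft z')$, and an instance of (A2) by its domain $(x\triangleleft y\triangleleft z)\otimes(x'\triangleleft y'\triangleleft z')$.

Following [GL], put
$$\sigma_{x,y}=\zeta_{x,I,I,y},\qquad \tau_{x,y}=\zeta_{I,x,y,I},\qquad \partial^L_{x,y,z}=\zeta_{x,I,y,z},\qquad \partial^R_{x,y,z}=\zeta_{x,y,I,z}.$$
The map $\sigma$ is called "indep" in [SS]. By (U), $\sigma$ and $\tau$ are identities when either argument is $I$.

For maps $\eta:I\to a\triangleleft b$ and $\epsilon:b\otimes a\to I$, define
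$$S_b=(\epsilon\triangleleft1_b)\,\partial^L_{b,a,b}\,(1_b\otimes\eta),\qquad S_a=(1_a\triangleleft\epsilon)\,\partial^R_{a,b,a}\,(\eta\otimes1_a).$$
The pair $(\eta,\epsilon)$ is a *linear duality* if $S_b=1_b$ and $S_a=1_a$.

The category is *$\otimes$-braided* [GL] if $\otimes$ has a braiding $\beta$ such that
$$(\beta_{w,y}\triangleleft\beta_{x,z})\,\zeta_{w,x,y,z}=\zeta_{y,z,w,x}\,\beta_{w\triangleleft x,\,y\triangleleft z}.\tag{Br}$$
This includes the physical duoidal categories of [ShS1], such as Poly. Setting two arguments equal to $I$ gives
$$\sigma_{x,y}=\tau_{y,x}\beta_{x,y},\qquad \tau_{x,y}=\sigma_{y,x}\beta_{x,y}.\tag{1}$$

We use two symmetries of the axioms.

* Reversing $\otimes$ gives a normal duoidal category $\mathcal D^r$, with $\zeta^r_{w,x,y,z}=\zeta_{y,z,w,x}$. It has $\tau^r_{x,y}=\sigma_{y,x}$, and it has the same $\triangleleft$-dualities as $\mathcal D$.
* Reversing both products gives a normal duoidal category $\mathcal D'$, with $\zeta'_{w,x,y,z}=\zeta_{z,y,x,w}$. It has $\tau'_{x,y}=\tau_{y,x}$, and it has the same linear dualities as $\mathcal D$, with left and right exchanged.

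## 3. Proof of Theorem A

**Lemma 1.** *For any maps $\eta:I\to a\triangleleft b$ and $\epsilon:b\otimes a\to I$, let $\phi_x$ be the composite*
$$b\triangleleft x\xrightarrow{1\otimes\eta}(b\triangleleft x)\otimes(a\triangleleft b)\xrightarrow{\zeta_{b,x,a,b}}(b\otimes a)\triangleleft(x\otimes b)\xrightarrow{\epsilon\triangleleft1}x\otimes b.$$
*Then $\phi_x\tau_{x,b}=1_x\otimes S_b$ and $\tau_{x,b}\phi_x=S_b\triangleleft1_x$.*

*Proof.* Axiom (A1) at $(I\triangleleft x)\otimes(b\triangleleft I)\otimes(a\triangleleft b)$ says
$$\zeta_{b,x,a,b}\,(\tau_{x,b}\otimes1)=\zeta_{I,x,b\otimes a,b}\,(1_x\otimes\partial^L_{b,a,b}).$$
Using this, then naturality of $\zeta$, and then (U), we get
$$\begin{aligned}
\phi_x\tau_{x,b}
&=(\epsilon\triangleleft1)\,\zeta_{b,x,a,b}\,(\tau_{x,b}\otimes1)\,(1_x\otimes1_b\otimes\eta)\\
&=(\epsilon\triangleleft1)\,\zeta_{I,x,b\otimes a,b}\,\bigl(1_x\otimes\partial^L_{b,a,b}(1_b\otimes\eta)\bigr)\\
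&=\zeta_{I,x,I,b}\,(1_x\otimes S_b)\\
&=1_x\otimes S_b.
\end{aligned}$$

Axiom (A2) at $(b\triangleleft I\triangleleft x)\otimes(a\triangleleft b\triangleleft I)$ says
$$(\partial^L_{b,a,b}\triangleleft1_x)\,\zeta_{b,x,a\triangleleft b,I}=(1_{b\otimes a}\triangleleft\tau_{x,b})\,\zeta_{b,x,a,b}.$$
In the same way, we get
$$\begin{aligned}
\tau_{x,b}\phi_x
&=(\epsilon\triangleleft1_b\triangleleft1_x)\,(1_{b\otimes a}\triangleleft\tau_{x,b})\,\zeta_{b,x,a,b}\,(1\otimes\eta)\\
&=\bigl((\epsilon\triangleleft1_b)\partial^L_{b,a,b}\triangleleft1_x\bigr)\,\zeta_{b,x,a\triangleleft b,I}\,(1\otimes\eta)\\
&=(S_b\triangleleft1_x)\,\zeta_{b,x,I,I}\\
&=S_b\triangleleft1_x.\qquad\square
\end{aligned}$$

The definition of $\phi_x$ uses all four arguments of the interchange. It is not available in a general linearly distributive category.

**Lemma 2.** *If $\epsilon=e\sigma_{b,a}$ for a map $e:b\triangleleft a\to I$, then*
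$$S_b=(e\triangleleft1_b)(1_b\triangleleft\eta),\qquad S_a=(1_a\triangleleft e)(\eta\triangleleft1_a).$$
*Hence $(\eta,\epsilon)$ is a linear duality if and only if $(\eta,e)$ is a $\triangleleft$-duality.*

*Proof.* Apply (A2) at $(b\triangleleft I\triangleleft I)\otimes(I\triangleleft a\triangleleft b)$ and at $(a\triangleleft b\triangleleft I)\otimes(I\triangleleft I\triangleleft a)$. Together with (U), this gives
$$(\sigma_{b,a}\triangleleft1)\,\partial^L_{b,a,b}=\sigma_{b,a\triangleleft b},\qquad(1\triangleleft\sigma_{b,a})\,\partial^R_{a,b,a}=\sigma_{a\triangleleft b,a}.$$
By naturality, $\sigma_{b,a\triangleleft b}(1\otimes\eta)=1\triangleleft\eta$ and $\sigma_{a\triangleleft b,a}(\eta\otimes1)=\eta\triangleleft1$. Substitute these into the definitions of $S_b$ and $S_a$. $\square$

*Proof of Theorem A.*

(1) Since $S_b=1$, Lemma 1 shows that $\phi_x$ is inverse to $\tau_{x,b}$. The same result in $\mathcal D'$ shows that $\tau'_{x,a}=\tau_{a,x}$ is invertible.

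(2) Lemma 2 gives the linear duality. The pair $(\eta,e)$ is also a $\triangleleft$-duality in $\mathcal D^r$, so it gives a linear duality there too. By (1) in $\mathcal D^r$, the maps $\tau^r_{x,b}=\sigma_{b,x}$ and $\tau^r_{a,x}=\sigma_{x,a}$ are invertible.

(3) Both core conditions are necessary, by (2). Either one makes $\sigma_{b,a}$ invertible. Then $e=\epsilon\sigma_{b,a}^{-1}$ is the unique solution of $\epsilon=e\sigma_{b,a}$, and $(\eta,e)$ is a $\triangleleft$-duality by Lemma 2.

(4) For any linear duality, $\sigma_{b,x}=\tau_{x,b}\beta_{b,x}$ is invertible by part (1). Now apply part (3). $\square$

## 4. Classifying duals

Let $(\mathcal V,\cdot,k)$ be a symmetric monoidal closed category, with internal hom $[-,-]$.

**Corollary 3.** *Let $\mathcal D$ be a $\otimes$-braided normal duoidal category. Suppose $(\mathcal D,\triangleleft)$ is a full monoidal subcategory of the $\mathcal V$-endofunctors of $\mathcal V$ under composition. Up to isomorphism, its linearly dual pairs are exactly the pairs $(A\cdot-,\,[A,-])$ whose two members lie in $\mathcal D$.*

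*Proof.* By Theorem A(4), linear dualities are $\mathcal V$-adjunctions $b\dashv a$ between members of $\mathcal D$. A $\mathcal V$-left adjoint preserves copowers [Ke, Ch. 3]. Hence $b(X)\cong b(X\cdot k)\cong X\cdot b(k)$, $\mathcal V$-naturally in $X$. With $A=b(k)$, its right adjoint is $[A,-]$. Conversely, each such pair is $\mathcal V$-adjoint. $\square$

This gives the following classifications. The first is the theorem of [SS].

| $\mathcal D$ | Linearly dual pairs |
|---|---|
| Poly | $(A\mathsf y,\mathsf y^A)$, with $A$ any set |
| Finitary endofunctors of Set [GL] | $(A\times-,\,(-)^A)$, with $A$ a finite set |
| $\Gamma$-sets [Ho] | $(A\wedge-,\,\mathrm{Set}_*(A,-))$, with $A$ a finite pointed set |
| $\mathrm{Poly}_{\mathcal E}$, for $\mathcal E$ finitely complete [ShS2] | $(A\mathsf y,\mathsf y^A)$, with $A$ an exponentiable object of $\mathcal E$ |

In the first three rows, $\mathcal V$ is Set or $\mathrm{Set}_*$, and $\Gamma$-sets are identified with finitary pointed endofunctors of $\mathrm{Set}_*$. The interchange is obtained by applying the universal map of Day convolution twice. That map commutes with the symmetries, so (Br) holds. The functor $[A,-]$ is finitary exactly when $A$ is finite.

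In the last row, take $\mathcal V$ to be the category of presheaves on $\mathcal E$, in a sufficiently large universe. There are fully faithful strong monoidal embeddings of $(\mathrm{Poly}_{\mathcal E},\triangleleft)$ into $\mathrm{Poly}_{\mathcal V}$ [ShS2], and of the latter into the $\mathcal V$-endofunctors of $\mathcal V$ [GK]. On generalized positions the interchange is $((i,f),(j,g))\mapsto((i,j),f\times g)$, and on directions it reorders the factors. So (Br) holds. The polynomials $A\mathsf y$ and $\mathsf y^A$ are the maps $1_A$ and $A\to1$. Both belong to $\mathrm{Poly}_{\mathcal E}$ exactly when $A$ is an exponentiable object of $\mathcal E$.

In [SS] it is also shown that the only cyclic dual in Poly is $\mathsf y$. There is a similar restriction in general.

**Corollary 4.** *Let $\mathcal D$ be a $\otimes$-braided normal duoidal category.*

1. *An object has both a left and a right linear dual if and only if it is dualizable for $\otimes$.*
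2. *If every object has a right linear dual, then $\sigma$ is invertible, the braiding is a symmetry, and $(\mathcal D,\otimes)$ is compact closed.*

*Proof.* Apply (A1) at $(x\triangleleft I)\otimes(y\triangleleft I)\otimes(I\triangleleft z)$ and at $(x\triangleleft I)\otimes(I\triangleleft y)\otimes(I\triangleleft z)$. This gives
$$\partial^L_{x,y,z}(1\otimes\sigma_{y,z})=\sigma_{x\otimes y,z},\qquad \partial^R_{x,y,z}(\sigma_{x,y}\otimes1)=\sigma_{x,y\otimes z}.$$
If $\eta=\sigma_{a,b}\eta'$, it follows that $S_b=(\epsilon\otimes1)(1\otimes\eta')$ and $S_a=(1\otimes\epsilon)(\eta'\otimes1)$. So $(\sigma_{a,b}\eta',\epsilon)$ is a linear duality exactly when $(\eta',\epsilon)$ is a $\otimes$-duality.

Duals for a braided product are two-sided, which proves "if" in (1). Conversely, suppose $b$ has a right linear dual $a$ and is itself a right dual. Then $b$ is in the right core, so $\sigma_{a,b}$ is invertible. Taking $\eta'=\sigma_{a,b}^{-1}\eta$ gives a $\otimes$-duality.

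In (2), every object is in the left core. Hence $\sigma$ is invertible, and every linear duality gives a $\otimes$-duality. Equation (1) gives $\sigma_{x,y}=\sigma_{x,y}\beta_{y,x}\beta_{x,y}$, so $\beta$ is a symmetry. $\square$

## 5. Proof of Theorem B

Write a polynomial as $p=\sum_{i\in p(1)}\mathsf y^{p[i]}$, with summand inclusions $\iota_i$. The elements of $p(1)$ are its *positions*, and the elements of $p[i]$ are its *directions* at $i$. A map $f:p\to p'$ consists of a function $f_1:p(1)\to p'(1)$ and functions $f_i^\sharp:p'[f_1i]\to p[i]$. Two maps $f,g$ *agree at $i$* if $f\iota_i=g\iota_i$. The Dirichlet product is
$$p\otimes q=\sum_{i,j}\mathsf y^{p[i]\times q[j]}.$$

Let $(\mathrm{Poly},\odot,\triangleleft)$ be normal duoidal. In Steps 1–4, the symbols $\sigma$ and $\partial^R$ refer to this structure. Fix a polynomial $q$ and put $F=-\odot q$. The main task is to show that $F$ preserves the decomposition of a polynomial into its summands.

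### Step 1. Consequences of Theorem A

The adjunction $A\times-\dashv(-)^A$ is a $\triangleleft$-duality. So Theorem A(1) and (2) give isomorphisms, natural in the set $A$ and in $p$:
$$A\mathsf y\odot p\cong Ap,\qquad \mathsf y^A\odot p\cong p\triangleleft\mathsf y^A.\tag{2}$$
By associativity of $\odot$, we obtain natural isomorphisms
$$F(Ap)\cong A\,F(p),\qquad F(p\triangleleft\mathsf y^A)\cong F(p)\triangleleft\mathsf y^A.\tag{3}$$
Naturality of the first with respect to the maps $1\to A$ shows that $F$ preserves copowers.

Since $1=\mathsf y^\varnothing$, equation (2) shows that $F(1)\cong q\triangleleft1$ is the constant polynomial $q(1)$. By (3),
$$F(p)\triangleleft1\cong F(p\triangleleft1)\cong p(1)\,F(1).$$
Hence, naturally in $p$,
$$F(p)(1)\cong p(1)\times q(1).\tag{4}$$

### Step 2. Locality

*If $f,g:p\to p'$ agree at $i$, then $Ff$ and $Fg$ agree at $(i,j)$ for every $j$.*

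Let $h_1,h_2:p\to p+p$ be the injections, and let $\nabla:p+p\to p$ be the codiagonal. Define $h:p\to p+p$ to be $h_1$ on summand $i$ and $h_2$ on the other summands. Then $f=[f,g]h_1$ and $g=[f,g]h$. It therefore suffices to show that $Fh_1$ and $Fh$ agree at $(i,j)$.

By (4), they send $(i,j)$ to the same position. Both are sections of $F\nabla$. Since $F$ preserves copowers, $F\nabla$ is a codiagonal, so it is bijective on directions. The direction maps of $Fh_1$ and $Fh$ at $(i,j)$ are thus inverse to the same bijection, and are equal.

### Step 3. The polynomial $\mathsf y+1$

For any $p$, let
$$\kappa_p=[F\iota_i]_i:\ \sum_{i\in p(1)}F(\mathsf y^{p[i]})\to F(p).$$
A map of polynomials sends each summand into a unique summand. So the domain of $\kappa_p$ is functorial in $p$, and $\kappa$ is natural. By (4), $\kappa_p$ is bijective on positions. Call $p$ *good* if $\kappa_p$ is invertible.

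*The polynomial $m=\mathsf y+1$ is good.*

We must check that $\kappa_m$ is bijective on directions. On the summand $F(1)$, the direction maps are functions into the empty set, so they are bijections.

Let $u:\mathsf y\to m$ be the other inclusion. Fix a position $j$ of $F(\mathsf y)=q$. Let $k$ be its image under $Fu$, and let $D$ be the set of directions of $Fm$ at $k$. We must show that
$$r=(Fu)^\sharp_j:D\to q[j]$$
is a bijection.

For every $x$, the map $u\triangleleft1_x$ is the inclusion $x\to x+1$. Naturality of $\sigma$ gives $\sigma_{m,q}\circ Fu=u\triangleleft1_q$. Hence $\sigma_{m,q}:Fm\to q+1$ sends $k$ to $j$, and its direction map $s:q[j]\to D$ satisfies $rs=1$.

Now consider the two maps
$$u\triangleleft1_m,\quad 1_m\triangleleft u\ :\ m\to m\triangleleft m.$$
They agree on the summand $\mathsf y$, where both equal $u\triangleleft u$. By Step 2, their images under $F$ agree at $k$. Compose these images with $\partial^R_{m,m,q}$. Naturality and (U) give
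$$\partial^R_{m,m,q}\circ F(u\triangleleft1_m)=u\triangleleft1_{Fm},\qquad
\partial^R_{m,m,q}\circ F(1_m\triangleleft u)=(1_m\triangleleft Fu)\circ\sigma_{m,q}.$$
These two maps $Fm\to Fm+1$ therefore agree at $k$. Their direction maps at $k$ are $1_D$ and $sr$ respectively. So $sr=1$, and $r$ is a bijection.

### Step 4. Every polynomial is good

Representables are good trivially. Goodness is preserved by three operations:

* passing from $p$ to $p\triangleleft\mathsf y^A$, by (3), because the summand inclusions of $p\triangleleft\mathsf y^A$ are the maps $\iota_i\triangleleft1$ and $-\triangleleft\mathsf y^A$ preserves coproducts;
* passing from $p$ to $Bp$ for a set $B$, because $F$ preserves copowers;
* passing to a retract, because $\kappa$ is natural and a retract of an isomorphism is an isomorphism.

Hence all retracts of $B\mathsf y^A$ and of $B(\mathsf y^A+1)$ are good.

Given $p$, put $B=p(1)$ and $A=\sum_i p[i]$. Every nonempty $p[i]$ is a retract of $A$, so the corresponding $\mathsf y^{p[i]}$ is a retract of $\mathsf y^A$. If no $p[i]$ is empty, then $p$ is a retract of $B\mathsf y^A$.

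Otherwise, let $B_0\ne\varnothing$ be the set of positions with no directions. Then $p$ is a retract of $(B\setminus B_0)\mathsf y^A+B_0$, which is a coproduct summand of $B(\mathsf y^A+1)$. There is a map $1\to p$, so every polynomial maps to $p$. The retraction therefore extends over the complementary summand, and $p$ is a retract of $B(\mathsf y^A+1)$.

Thus every $p$ is good. Using (2), we obtain, naturally in $p$ and $q$,
$$p\odot q\ \cong\ \sum_i\mathsf y^{p[i]}\odot q\ \cong\ \sum_i q\triangleleft\mathsf y^{p[i]}\ \cong\ p\otimes q.\tag{5}$$

### Step 5. The structure maps

*For $n\ge1$, the only natural endomorphism of $(p_1,\dots,p_n)\mapsto p_1\otimes\dots\otimes p_n$ is the identity.*

This functor preserves coproducts in each variable, so an endomorphism is determined by its values on representables. By Yoneda, these values amount to a natural endomorphism of
$$\mathrm{Set}^n\to\mathrm{Set},\qquad (A_1,\dots,A_n)\mapsto A_1\times\dots\times A_n.$$
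That functor is represented by $(1,\dots,1)$, whose only endomorphism is the identity.

The case $n=2$ shows that the isomorphism (5) is unique. Transport the given duoidal structure along it. The cases $n=3$ and $n=1$ show that the transported associator and unitors are the standard ones. The structure maps between units are forced, because $\mathsf y$ has only one endomorphism.

It remains to show that there is at most one natural map
$$(p\triangleleft q)\otimes(p'\triangleleft q')\to(p\otimes p')\triangleleft(q\otimes q').$$
The domain preserves coproducts in $p$ and in $p'$, so we may take $p=\mathsf y^A$ and $p'=\mathsf y^{A'}$. The codomain is then the power $(q\otimes q')^{A\times A'}$. Its projections are induced by the maps $\mathsf y^A\to\mathsf y$ and $\mathsf y^{A'}\to\mathsf y$. By naturality, the whole map is determined by the case $p=p'=\mathsf y$. There it is a natural endomorphism of $q\otimes q'$, hence the identity.

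This proves the first assertion of Theorem B.

### Several variables

If $b$ and $b'$ are left $\triangleleft$-duals in any normal duoidal category, Theorem A shows that $\sigma_{b,b'}$ and $\tau_{b,b'}$ are invertible. Hence
$$b\triangleleft b'\cong b'\triangleleft b.\tag{6}$$

For $s,t\in S$, let $E_{st}$ send $X\in\mathrm{Set}^S$ to the family with $X_t$ in place $s$ and $\varnothing$ elsewhere. Its right adjoint sends $Y$ to the family with $Y_s$ in place $t$ and $1$ elsewhere. Both functors are polynomial. For $s\ne t$, we have $E_{ss}E_{st}=E_{st}$, whereas $E_{st}E_{ss}$ is constantly empty. This contradicts (6). $\square$

Both words in "normal duoidal" are needed for uniqueness. The category $(\mathrm{Poly},+,\triangleleft)$ is duoidal [ShS1], and $(\mathrm{Poly},\triangleleft,\triangleleft)$ is an isomix linearly distributive category.

## 6. Proof of Theorem C

### Part (1)

Haiden [Ha] observed that Legendrian tangles carry a non-invertible braiding. The passage from a braiding to an interchange goes back to Joyal and Street [JS]. We combine these ideas, taking $\triangleleft$ to be the reverse of $\otimes$. With this choice, the first Legendrian Reidemeister move becomes the snake equation.

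**The category.** Let $\mathcal L$ be the strict monoidal category generated by an object $v$ and morphisms
$$c:v\otimes v\to v\otimes v,\qquad \eta:I\to v\otimes v,\qquad \epsilon:v\otimes v\to I.$$
Writing $c_1=c\otimes1_v$ and $c_2=1_v\otimes c$, the relations are
$$(1\otimes\epsilon)\,c_1\,(1\otimes\eta)=1_v=(\epsilon\otimes1)\,c_2\,(\eta\otimes1),\tag{L1}$$
$$\begin{gathered}
c_2c_1(1\otimes\eta)=\eta\otimes1,\qquad c_1c_2(\eta\otimes1)=1\otimes\eta,\\
(\epsilon\otimes1)c_2c_1=1\otimes\epsilon,\qquad(1\otimes\epsilon)c_1c_2=\epsilon\otimes1,
\end{gathered}\tag{L2}$$
$$c_1c_2c_1=c_2c_1c_2.\tag{L3}$$

For objects $x,y$, let $c_{x,y}:x\otimes y\to y\otimes x$ be the positive braid in which every strand of $x$ crosses every strand of $y$ once, with no other crossings. Then $c_{x,I}=c_{I,x}=1$, and
$$c_{x\otimes y,z}=(c_{x,z}\otimes1)(1\otimes c_{y,z}),\qquad c_{x,y\otimes z}=(1\otimes c_{x,z})(c_{x,y}\otimes1).$$
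Relations (L2) and (L3) say that $c_{v,-}$ and $c_{-,v}$ are natural with respect to the three generators. The displayed identities then imply that $c_{x,y}$ is natural in both variables.

Define $x\triangleleft y=y\otimes x$, and
$$\zeta_{w,x,y,z}=1_x\otimes c_{w,z}\otimes1_y:\ x\otimes w\otimes z\otimes y\to x\otimes z\otimes w\otimes y.$$
This map is natural. It satisfies (U), because each instance there has $w=I$ or $z=I$. In each of (A1) and (A2), the two sides are positive braids with the same permutation, in which any two strands cross at most once. Such braids are equal in the positive braid monoid. So $\mathcal L$ is normal duoidal.

In $\mathcal L$ we have
$$\sigma_{v,v}=c,\qquad\partial^L_{v,v,v}=c_1,\qquad\partial^R_{v,v,v}=c_2.$$
Since $\epsilon\triangleleft1=1\otimes\epsilon$ and $1\triangleleft\epsilon=\epsilon\otimes1$, relation (L1) says exactly that $(\eta,\epsilon)$ is a linear duality of $v$ with itself.

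Linear dualities compose [CKS]: if $(b,a)$ and $(b',a')$ are dual pairs, so is $(b\otimes b',\,a'\triangleleft a)$. Hence every object $v^{\otimes n}$ is linearly self-dual.

**The crossing is not invertible.** We use the following standard facts about Legendrian links in the standard contact $\mathbb R^3$; see [Et].

* A closed front diagram determines a Legendrian link. Planar isotopies of fronts and the three Legendrian Reidemeister moves preserve its Legendrian isotopy class.
* For a knot, the Thurston–Bennequin number $tb$ is a Legendrian isotopy invariant. It equals the writhe of the front minus the number of right cusps. A crossing has sign $+1$ if its strands have the same horizontal direction, and $-1$ otherwise.
* Every Legendrian knot that is smoothly unknotted has $tb\le-1$ (Bennequin [Be]).

Draw a word in the generators as a front running from left to right. Draw $\eta$ as a left cusp, $\epsilon$ as a right cusp, and $c$ as a crossing. The monoidal category axioms become planar isotopies, and (L1)–(L3) are the Legendrian Reidemeister moves. So two words representing the same morphism $I\to I$ give Legendrian isotopic links.

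Suppose that $cd=1$ for some $d:v\otimes v\to v\otimes v$, and choose a word representing $d$. The front $K=\epsilon\,c\,d\,\eta$ is then Legendrian isotopic to $\epsilon\eta$. So $K$ is an unknot with $tb(K)=-1$.

Let $K'=\epsilon\,d\,\eta$. As a smooth knot diagram, $K'$ is obtained from $K$ by removing a kink, so it is also an unknot. The two strands at the removed crossing are joined by the adjacent cusp. They therefore have opposite horizontal directions, and that crossing has sign $-1$. The other crossings and the number of cusps are unchanged. Hence $tb(K')=0$, contradicting Bennequin's inequality.

Thus $\sigma_{v,v}=c$ is not invertible, and $v$ lies in neither core. By Theorem A(2), it has no $\triangleleft$-dual on either side.

### Part (2)

Take the three-element Sugihara chain $-1<0<1$. Its commutative product $\otimes$ has unit $0$, absorbing element $-1$, and $1\otimes1=1$. One checks directly that $x\le z$ if and only if $x\otimes(-z)\le0$. So the chain is a $*$-autonomous category with negation $x\mapsto-x$.

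It is therefore a symmetric linearly distributive category [CS], with $x\triangleleft y=-((-x)\otimes(-y))$. Both units are $0$, so it is isomix. The elements $1$ and $-1$ are linearly dual, but
$$1\otimes(-1)=-1,\qquad 1\triangleleft(-1)=1.$$
Neither element lies in either core. $\square$

## References

[AM] M. Aguiar and S. Mahajan, *Monoidal Functors, Species and Hopf Algebras*, CRM Monograph Series 29, 2010.

[Be] D. Bennequin, Entrelacements et équations de Pfaff, *Astérisque* 107–108 (1983), 87–161.

[CKS] R. Cockett, J. Koslowski and R. Seely, Introduction to linear bicategories, *Math. Structures Comput. Sci.* 10 (2000), 165–203.

[CS] R. Cockett and R. Seely, Weakly distributive categories, *J. Pure Appl. Algebra* 114 (1997), 133–173.

[DPS] B. Day, E. Panchadcharam and R. Street, Lax braidings and the lax centre, *Contemp. Math.* 441 (2007), 1–17.

[Et] J. Etnyre, Legendrian and transversal knots, in *Handbook of Knot Theory*, Elsevier, 2005, 105–185.

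[GK] N. Gambino and J. Kock, Polynomial functors and polynomial monads, *Math. Proc. Cambridge Philos. Soc.* 154 (2013), 153–192.

[GL] R. Garner and I. López Franco, Commutativity, *J. Pure Appl. Algebra* 220 (2016), 1707–1751.

[Ha] F. Haiden, Flags and tangles, arXiv:1910.04182.

[Ho] R. Horiuchi, On the sphere spectrum from the viewpoint of linear logic, arXiv:2608.13012.

[JS] A. Joyal and R. Street, Braided tensor categories, *Adv. Math.* 102 (1993), 20–78.

[Ke] G. M. Kelly, *Basic Concepts of Enriched Category Theory*, Cambridge University Press, 1982.

[ShS1] B. Shapiro and D. Spivak, Duoidal structures for compositional dependence, arXiv:2210.01962.

[ShS2] B. Shapiro and D. Spivak, Structures on categories of polynomials, arXiv:2305.00167.

[SS] D. Spivak and P. V. Srinivasan, What kind of linearly distributive category do polynomial functors form?, *Theory Appl. Categ.* 45 (2026), 1748–1781; arXiv:2407.01849.
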